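\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\title{The Number of Multiple Points of an Immersion at Primes Dividing the Multiplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\imm}{\looparrowright}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\co}{\colon\thinspace}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\St}{\mathrm{St}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}
\maketitle

\begin{abstract}
A self-transverse immersion of a closed $(r-1)k$-manifold in $\R^{rk}$ has finitely many $r$-fold points. Herbert's theorem computes $r$ times their number. We study the number itself at the primes dividing $r$. It is even whenever $8\mid r$, in every codimension and with no orientability hypothesis. When $r\equiv4\pmod 8$ it is even outside an explicit sparse set of codimensions. For oriented immersions of even codimension, the algebraic number of $r$-fold points is divisible by an odd prime $p$ whenever $p^2\mid r$, and for almost all $k$ when $p\mid r$. The proofs combine a relation between self-intersection operations with a $K$-theory form of an argument of Wood.
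\end{abstract}

\section{Introduction}

Let $f\co M^{(r-1)k}\imm\R^{rk}$ be a self-transverse immersion of a closed smooth manifold, with normal bundle $\nu$. Its $r$-fold points are finite in number, and we write $\theta_r(f)\in\Z_2$ for this number modulo $2$. If $M$ is oriented and $k$ is even, each $r$-fold point has a sign, and we write $\#_r(f)\in\Z$ for the sum of the signs. Which values do these invariants take?

The basic tool is the theorem of Herbert \cite{He}, which Eccles and Grant \cite{EG} refined to an identity in the bordism of immersions. For a Euclidean target it gives
\begin{equation}\label{herbert}
r\,\theta_r(f)=w_k(\nu)^{r-1}[M],\qquad r\,\#_r(f)=(-1)^{r-1}e(\nu)^{r-1}[M].
\end{equation}
Thus for odd $r$ the parity is a Stiefel--Whitney number of $M$. For even $r$ the first equation does not determine it.

In codimension one the parity problem was settled by Banchoff \cite{Ba}, Freedman \cite{Fr}, Eccles \cite{E1,E2} and Lannes \cite{La}. For $r\geq2$, an odd number of $r$-fold points occurs exactly when $r=3,4,7$, or when $r\equiv2\pmod 4$ and there is a framed $r$-manifold of Kervaire invariant one. In higher codimension, triple points were studied by Eccles and Mitchell \cite{EM}, double point surfaces by Asadi-Golmankhaneh and Eccles \cite{AE}, and oriented multiple point manifolds by Sz\H{u}cs \cite{Sz}. The recent proof of Curtis's conjecture \cite{OA} bears on immersions with trivialised normal bundle. Here the normal bundle is arbitrary.

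Our main result treats the multiplicities divisible by $4$ in all codimensions. Let $\alpha_p(j)$ be the sum of the digits of $j$ in base $p$, and put $\alpha=\alpha_2$.

\begin{thm}\label{two}
Let $4\mid r$ and $k\geq1$. Suppose that a self-transverse immersion $f\co M^{(r-1)k}\imm\R^{rk}$ has an odd number of $r$-fold points. Then either

{\bf (i)} $r=4$ and $k$ is a power of $2$ (possibly $k=1$), or

{\bf (ii)} $r\equiv4\pmod8$, $k\equiv2\pmod4$, $\alpha(rk+8)\leq2$, and $M$ is non-orientable.
\end{thm}

So the number of $r$-fold points is always even when $8\mid r$. For orientable manifolds it is always even when $4\mid r$ and $r\neq4$. Freedman's immersions $M^3\imm\R^4$ are the only case, in odd codimension, of an odd number of $r$-fold points with $4\mid r$. The same method works at odd primes.

\begin{thm}\label{odd}
Let $p$ be an odd prime dividing $r$, let $k$ be even, and let $M$ be oriented. Then $p$ divides $\#_r(f)$ if $p^2\mid r$, or if
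\[
\alpha_p\Bigl(\frac{(p-1)rk}{2p}+1\Bigr)>p .
\]
\end{thm}

For fixed $r$, the numbers of codimensions $k\leq K$ left undecided by the two theorems are $O((\log K)^2)$ and $O((\log K)^p)$ respectively.

The first step towards Theorem \ref{two} is to divide Herbert's formula by $r$ without assuming orientability. The Euler class $e=e(\nu)$ has coefficients twisted by $w_1(M)$, so $e^{r-1}[M]$ is an integer when $r$ is even.

\begin{thm}\label{divided}
Let $r\geq4$ be even.

{\bf (i)} If $k$ is even, then $r$ divides $e^{r-1}[M]$ and $\theta_r(f)\equiv e^{r-1}[M]/r\pmod2$.

{\bf (ii)} If $k$ is odd, $4\mid r$ and $(r,k)\neq(4,1)$, then $\theta_r(f)=0$.
\end{thm}

This is proved in \S\S2--3. In \S\S4--5 we obtain divisibility of $e^{r-1}[M]$ from the Riemann--Roch theorem. The main device is to write most of a polynomial as the value of an Adams operation, and then to move the inverse operation onto the small factor which remains. This imitates Wood's proof of the Peterson conjecture \cite{Wo}, where the operations are Steenrod squares. For related divisibility results on top normal characteristic numbers, see Rees and Thomas \cite{RT} and Stong \cite{St}. The latter is closely related to the case $r=p=3$ of Theorem \ref{odd}.

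We do not solve the whole parity problem. For $r\equiv2\pmod4$ we obtain only Theorem \ref{divided}(i) and Proposition \ref{pairs}. We also do not decide whether the exceptions in Theorem \ref{two} occur when $k>1$.

\section{Bordism of Immersions}

In this section and the next, cohomology has coefficients in $\Z_2$ unless an Euler number is involved.

\subsection{Definitions}

We use the description of self-intersections given by Koschorke and Sanderson \cite{KS}; see also \cite[\S4]{EG}. For a connected pointed space $Y$, let $CY\simeq QY$ be the space of finite subsets of $\R^\infty$ labelled in $Y$, where points labelled by the base point are deleted. Let $D_jY$ be the $j$-th extended smash power. The James--Hopf map $h^j\co CY\to CD_jY$ sends a configuration to the configuration of its $j$-element subsets.

Let $X=MO(k)$ be the Thom space of the universal bundle $\gamma$, with Thom class $U$. Then $D_jX$ is the Thom space of the $j$-th extended power of $\gamma$, and we write $U_j$ for its Thom class. A self-transverse immersion $f\co M^{n-k}\imm\R^n$ is classified by a map $\hat f\co S^n\to CX$. The composite $h^j\hat f$ classifies the $j$-fold self-intersection immersion
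\[
\psi_j(f)\co\Delta_j^{\,n-jk}\imm\R^n .
\]
Here $\Delta_j$ is the manifold of unordered $j$-tuples of distinct points of $M$ with a common image. The normal space of $\psi_j(f)$ is the sum of the normal spaces of the $j$ sheets.

A class $c\in\widetilde H^*(D_jY)$ extends to an infinite loop map from $CD_jY$ to an Eilenberg--Mac Lane space. Pulling back by $h^j$ gives a class $\langle c\rangle\in H^*(CY)$. If $c=U_jc'$ has degree $n$, then $\hat f^*\langle c\rangle$ is the normal characteristic number $c'[\Delta_j]$. In particular, put
\[
n_j=\langle U_j\rangle,\qquad n_0=1,\qquad \mathbf n=\sum_{j\geq0}n_j .
\]
Then $\hat f^*n_r=\theta_r(f)$ when $n=rk$.

Since the source of $\hat f$ is a sphere, $\hat f^*$ annihilates decomposable classes. It also annihilates $\langle c^2\rangle$, because $\langle c^2\rangle=\Sq^{|c|}\langle c\rangle$.

\subsection{Test spaces}

Let $E$ be an elementary abelian $2$-group and $S$ a finite $E$-set. Labelling the points of $S$ constantly on orbits, and using the zero section $BO(k)\to X$, gives a map
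\[
T(E,S)=BE\times BO(k)^{S/E}\longrightarrow CX .
\]
We call $T(E,S)$ a \emph{test space}.

\begin{lem}\label{test}
A class in $H^*(CX)$ is zero if it vanishes on every test space. The restriction of $\langle c\rangle$, for $c\in\widetilde H^*(D_jX)$, is the sum of the values of $c$ on the $E$-invariant $j$-element subsets of $S$.
\end{lem}

\begin{proof}
By the Snaith splitting \cite{Sn}, the spaces $E\Sigma_m\times_{\Sigma_m}X^m$ detect $H^*(CX)$. We may replace $\Sigma_m$ by a Sylow $2$-subgroup, which is a product of iterated wreath products. For any $Y$, the cohomology of $E\Sigma_2\times_{\Sigma_2}Y^2$ is detected on $Y^2$ and $B\Sigma_2\times Y$ \cite[\S3]{Qu}. Iterating this, and using the injectivity of $H^*(X)\to H^*(BO(k))$, proves the first statement.

The restriction of $\langle c\rangle$ is the transfer of $c$ along the covering given by the $j$-element subsets of $S$. The transfer from a proper subgroup of $E$ is zero, since restriction to that subgroup is surjective and the index is even. Only the invariant subsets remain.
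\end{proof}

For an orbit $O\subseteq S$, let $V_O\subseteq H^1(BE)$ be the group of characters of $E$ which are trivial on the stabiliser of $O$. It has $|O|$ elements. Let $\gamma_O$ be the tensor product of $\gamma$, on the factor $BO(k)$ indexed by $O$, with the permutation representation $\R^O$. In terms of the Stiefel--Whitney roots $\xi_1,\dots,\xi_k$ on that factor, the Euler class of $\gamma_O$ is
\[
z_O=\prod_{i=1}^k\ \prod_{v\in V_O}(\xi_i+v).
\]
By Lemma \ref{test}, $\mathbf n$ restricts to $\prod_O(1+z_O)$.

For $\lambda\in H^1(BE)$, define a ring endomorphism of the cohomology of the test space by
\[
\St_\lambda z=\sum_j\lambda^j\Sq^{|z|-j}z .
\]
It sends a class $x$ of degree one to $x(x+\lambda)$. Hence $\St_\lambda z_O$ is the Euler class of $\gamma_O\otimes(1\oplus\lambda)$, and
\begin{equation}\label{square}
\St_\lambda z_O=z_O^2\qquad\text{if }\lambda\in V_O .
\end{equation}

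\section{Some Relations Between Self-Intersections}

Throughout this section $r=2t$ and $m=tk$. Thus $\psi_t(f)$ is an immersion $\Delta_t^m\imm\R^{2m}$.

\subsection{The double points of $\psi_t(f)$}

The immersion $\psi_t(f)$ is usually not self-transverse, because two $t$-tuples of sheets may have a sheet in common. We write $\theta_2(\psi_t(f))$ for the parity of the double points of a self-transverse immersion regularly homotopic to it.

\begin{prop}\label{pairs}
For all $t,k\geq1$ we have $\theta_{2t}(f)=\theta_2(\psi_t(f))$.
\end{prop}

\begin{proof}
Let $\ell\in H^1(B\Sigma_2)$ be the generator. For $b\geq1$, let $U_b^{\otimes2}$ be the Thom class of $D_2D_bX$. For $i\geq0$ define an inhomogeneous class on $CX$ by
\[
\Xi_i=\sum_{b\geq1}(h^b)^*\langle\ell^iU_b^{\otimes2}\rangle+\delta_{i0}\sum_{0\leq b<c}n_bn_c .
\]
The component of $\Xi_0$ in degree $2tk$ is $(h^t)^*\langle U_t^{\otimes2}\rangle+n_{2t}$ plus decomposables. Its pull-back by $\hat f$ is therefore $\theta_2(\psi_t(f))+\theta_{2t}(f)$. We shall show that this component is decomposable.

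The transfer argument of Lemma \ref{test} shows that $\Xi_i$ restricts on a test space to a sum over the $E$-invariant unordered pairs $\{A,B\}$ of distinct subsets of $S$. The group $E$ acts on such a pair through a character $\lambda$. The pair contributes $\lambda^i$ times the Euler class of the sum of the copies of $\gamma$ indexed by $A\sqcup B$. Here $\lambda^0=1$, also for $\lambda=0$.

Fix $\lambda\neq0$. Then $A$ is invariant under $\ker\lambda$, and $B$ is its other translate. For each orbit $O$ there are three possibilities.
\begin{itemize}
\item $A\cap O$ is empty, and $O$ contributes the factor $1$.
\item $A\cap O=O$, and $O$ contributes $\St_\lambda z_O$.
\item $\lambda\in V_O$ and $A\cap O$ is one of the two orbits of $\ker\lambda$ in $O$. Then $O$ contributes $z_O$.
\end{itemize}
Since $A\neq B$, the last possibility occurs for some number $j\geq1$ of orbits. The choices of halves give $2^{j-1}$ unordered pairs with equal contributions, so only $j=1$ matters. The Euler classes of the pairs with character $\lambda$ therefore add up to
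\begin{equation}\label{lambda}
\sum_{O:\,\lambda\in V_O}z_O\prod_{O'\neq O}(1+\St_\lambda z_{O'}).
\end{equation}
For $\lambda=0$, both $A$ and $B$ are unions of orbits. If their symmetric difference consists of $j$ orbits, these can be distributed between $A$ and $B$ in $2^{j-1}$ unordered ways. So \eqref{lambda} holds for $\lambda=0$ too.

Write $\St_\lambda\mathbf n=\sum_j\lambda^jG_j$, where $G_j=\sum_b\Sq^{bk-j}n_b$. The $G_j$ are classes on $CX$, and $G_j^+=G_j-\delta_{j0}$ has no constant term. On each test space put
\[
C_i=\sum_O\frac{z_O}{1+z_O^2}\sum_{\lambda\in V_O}\lambda^i .
\]
By \eqref{square} and \eqref{lambda}, on every test space we have
\begin{equation}\label{system}
\Xi_i=\sum_{j\geq0}G_jC_{i+j}=C_i+\sum_{j\geq0}G_j^+C_{i+j}.
\end{equation}
Since $C_i$ begins in degree at least $i+k$, the sums are finite in each degree. Equation \eqref{system} expresses each homogeneous component of $C_i$ through $\Xi_i$, the $G_j^+$, and components of the $C_l$ of lower degree. By induction on the degree, there are classes on $CX$ without constant term which restrict to the $C_i$ on all test spaces. By Lemma \ref{test}, these classes satisfy \eqref{system}. Hence $\Xi_0\equiv C_0$ modulo decomposables.

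Finally, $|V_O|$ is odd only when $O$ is a single point. So $C_0=\langle U\rangle+\langle U^3\rangle+\langle U^5\rangle+\cdots$, which has no component in degree $2tk$.
\end{proof}

\subsection{The Whitney--Mahowald congruence}

Let $m\geq4$ be even, and let $g\co L^m\imm\R^{2m}$ be a self-transverse immersion of a closed manifold. Its twisted normal Euler number $\chi(g)\in\Z$ satisfies
\begin{equation}\label{WM}
\chi(g)\equiv2\,\theta_2(g)+2\,\bar w_1\bar w_{m-1}[L]\pmod4 ,
\end{equation}
where the $\bar w_i$ are the normal Stiefel--Whitney classes. For embeddings this is Mahowald's theorem \cite{Ma}. The general case follows from \cite{Wh}. Indeed, each double point of a component can be cancelled by the Whitney trick against a new local double point, whose introduction changes $\chi$ by $\pm2$. Distinct components meet in an even number of points.

\begin{prop}\label{massey}
Suppose that $t\geq2$, that $m=tk$ is even, and that $(t,k)\neq(2,1)$. Then $\bar w_1\bar w_{m-1}[\Delta_t]=0$.
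\end{prop}

\begin{proof}
For a class $x$ of degree one on a closed $m$-manifold $L$, Wu's formula gives $(x\bar w_{m-1})[L]=(\Sq^{-1}x)[L]$, where $\Sq^{-1}x=x+x^2+x^4+\cdots$ is the inverse of the total square. So the number vanishes unless $m$ is a power of $2$. In that case $t$ and $k$ are powers of $2$, and the number is
\[
\bar w_1^{\,m}[\Delta_t]=\hat f^*\langle U_tw_1^m\rangle .
\]

On a test space put $w_O=w_1(\gamma_O)$. This is $w_1(\gamma)$ if $|O|=1$, it is $k\lambda$ if $V_O=\{0,\lambda\}$, and it is $0$ if $|O|\geq4$. Raising to the $m$-th power is additive, so $\sum_{b\geq1}\langle U_bw_1^m\rangle$ restricts to
\[
\prod_O(1+z_O)\cdot\sum_O\frac{z_Ow_O^m}{1+z_O}.
\]
By Lemma \ref{test} it follows that
\[
\sum_{b\geq1}\langle U_bw_1^m\rangle=\mathbf n\cdot\sum_{j\geq1}\bigl(\langle U^jw_1^m\rangle+k\langle U_2^{\,j}\ell^m\rangle\bigr).
\]
Taking the component of degree $2m$ gives, modulo decomposables,
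\[
\langle U_tw_1^m\rangle\equiv\langle U^tw_1^m\rangle+k\langle U_2^{\,t/2}\ell^m\rangle .
\]
The class $U^tw_1^m$ is a square. The second term is zero if $k$ is even. If $k=1$ then $4\mid t$, and $U_2^{\,t/2}\ell^m$ is the square of $U_2^{\,t/4}\ell^{m/2}$. So $\hat f^*$ annihilates both terms.
\end{proof}

\subsection{Dividing Herbert's formula}

\begin{proof}[Proof of Theorem \ref{divided}]
In both cases $m\geq4$ is even. Propositions \ref{pairs} and \ref{massey}, together with \eqref{WM}, give
\begin{equation}\label{half}
\chi(\psi_t(f))\equiv2\,\theta_r(f)\pmod4 .
\end{equation}

Suppose that $k$ is odd. On the finite cover of $\Delta_t$ formed by the ordered $t$-tuples, the normal bundle has a summand of odd rank. Its Euler number is therefore zero. Hence $\chi(\psi_t(f))=0$, which proves (ii).

Suppose that $k$ is even. Let $Z\subseteq M$ be the zero set of a generic section $s$ of $\nu$. Then $f|Z$ is a self-transverse immersion with normal bundle $\nu\oplus\nu$. This bundle is canonically oriented, and so $Z$ is oriented.

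The section $s$ induces a section $(s(x_1),\dots,s(x_t))$ of the normal bundle of $\psi_t(f)$. Its zeros are the $t$-fold points of $f|Z$. At such a point, the sign of the zero compares the orientation of $\R^{rk}$ with that of $(\bigoplus_i\nu_{x_i})\oplus(\bigoplus_i\nu_{x_i})$. The sign of the $t$-fold point compares it with that of $\bigoplus_i(\nu_{x_i}\oplus\nu_{x_i})$. These agree because $k$ is even, up to an overall choice of convention. Applying \eqref{herbert} to $f|Z$ gives
\[
t\,\chi(\psi_t(f))=\pm t\,\#_t(f|Z)=\pm e^{2t-2}[Z]=\pm e^{2t-1}[M].
\]
With \eqref{half}, this proves (i).
\end{proof}

\section{Relations to $K$-Theory}

In this section $k=2\kappa$ is even and $r=2t$ with $t$ even. Put $N=tk$, which is half the dimension of the target. Let $Z$ be the oriented manifold of \S3.3.

\subsection{Integrality}

Write the rational Pontryagin class of $\nu$ formally as $\prod_{i=1}^\kappa(1+x_i^2)$. For a symmetric rational power series $F$ in $x_1^2,\dots,x_\kappa^2$ which is divisible by $\prod x_i^2$, define
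\[
I(F)=\Bigl(F\big/\prod x_i^2\Bigr)[Z].
\]
This depends only on the part of $F$ of degree $N$ in the $x_i$. So if $\Psi$ is the substitution $x_i\mapsto2x_i$, then
\begin{equation}\label{scale}
I(\Psi F)=2^NI(F).
\end{equation}
Put $u_i=\exp(x_i)+\exp(-x_i)-2=x_i^2+\cdots$ and $a=u_1\cdots u_\kappa$. Let $R$ be the ring of symmetric polynomials in the $u_i$ with integer coefficients. Then
\[
\Psi u_i=u_i^2+4u_i,\qquad I(a^t)=\pm e^{r-1}[M].
\]

\begin{lem}\label{integral}
{\bf (i)} $I(aR)\subseteq\Z$.

{\bf (ii)} If $F\in aR$ is homogeneous of degree $N/2$ in the $u_i$, then $I(F)$ is even.

{\bf (iii)} If $M$ is orientable and $k\equiv2\pmod4$, then $I(aR)\subseteq2\Z$.
\end{lem}

\begin{proof}
The normal bundle $\nu\otimes\C$ of $Z$ makes $Z$ stably almost complex, with Todd class $\prod(u_i/x_i^2)$. We have
\[
\sum_jy^j\,\mathrm{ch}(\Lambda^j\nu\otimes\C)=\prod_i\bigl((1+y)^2+yu_i\bigr).
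\]
It follows that each $g\in R$ is the Chern character of the complexification of a virtual real bundle. Now $I(ag)=(g\,\mathrm{Td}(Z))[Z]$, which is an integer by the Riemann--Roch theorem of \cite{AH}. This proves (i).

In case (iii), $\nu$ is orientable, so $Z$ is a spin manifold. Its dimension $(r-2)k$ is congruent to $4$ modulo $8$, and its Todd class equals its $\hat A$-class. The $\hat A$-genus twisted by a real bundle is then even \cite{AH}.

In case (ii), $I(F)$ is the value on $[Z]$ of an integer polynomial in the Pontryagin classes of $\nu$. Modulo $2$ such a polynomial is the square of a polynomial $c$ in the Stiefel--Whitney classes of $\nu$. Therefore
\[
I(F)\equiv(w_kc^2)[M]=\hat f^*\langle(Uc)^2\rangle=0 .\qedhere
\]
\end{proof}

\subsection{Inverting the Adams operation}

Put
\[
b=\sum_ia^t/u_i\in aR,\qquad J=\frac N4+1=\frac{rk}8+1,\qquad P=I\Bigl(a^{t/2}\sum_iu_i^{J-1}\Bigr).
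\]
The polynomial defining $P$ has degree $N/2$ in the $u_i$. So $P$ is even, by Lemma \ref{integral}(ii). Let $\mathrm{ord}_p$ denote the $p$-adic valuation.

\begin{prop}\label{first}
$\theta_r(f)\equiv I(b)\pmod2$.
\end{prop}

\begin{proof}
Let $\sigma=\mathrm{ord}_2(t)\geq1$. For $j\geq2$ the valuation of $\binom{t/2}{j}4^j$ is at least $\sigma-1-\mathrm{ord}_2(j)+2j\geq\sigma+2$. Hence
\[
(u^2+4u)^{t/2}\equiv u^t+2t\,u^{t-1}\pmod{2^{\sigma+2}u\,\Z[u]}.
\]
Multiplying over $u=u_1,\dots,u_\kappa$ gives
\[
\Psi(a^{t/2})\equiv a^t+2t\,b\pmod{2^{\sigma+2}aR}.
\]
Apply $I$. By \eqref{scale} the left side becomes a multiple of $2^N$, and $N\geq\sigma+2$. Since $\mathrm{ord}_2(r)=\sigma+1$, we get $I(a^t)/r\equiv I(b)\pmod2$. Now use Theorem \ref{divided}(i).
\end{proof}

\begin{prop}\label{second}
There is a unit $\omega\in\Z_{(2)}$ such that
\[
I(b)\equiv2^{\alpha(J)-3}\,\omega P\pmod{2\Z_{(2)}} .
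\]
\end{prop}

\begin{proof}
Let $c_i=a^{t/2}/u_i$, a monomial of degree $J-2$ in the $u$'s. Then $b=\sum_iu_ic_i^2$. Since $\Psi u_j\equiv u_j^2\pmod4$, we have
\[
b\equiv\sum_iu_i\,\Psi(c_i)\pmod{4aR}.
\]
The series
\[
\rho(u)=(4+u)^{1/2}-2=\sum_{j\geq1}\rho_ju^j,\qquad\rho_j=2\binom{1/2}{j}4^{-j},
\]
satisfies $\Psi(\rho(u_i))=u_i$. So \eqref{scale} gives
\[
I(b)\equiv I\Bigl(\Psi\sum_i\rho(u_i)c_i\Bigr)=\sum_{j\geq1}2^N\rho_j\,I\Bigl(\sum_iu_i^jc_i\Bigr)\pmod4 .
\]
Each value of $I$ in the last sum is an integer. It is zero for $j>J$, for reasons of degree, and it equals $P$ for $j=J$. Now $\mathrm{ord}_2(\rho_j)=1-4j+\alpha(j)$ and $N=4(J-1)$. Hence
\[
\mathrm{ord}_2(2^N\rho_j)=4(J-j)+\alpha(j)-3 .
\]
This is at least $2$ for $j<J$, and it equals $\alpha(J)-3$ for $j=J$.
\end{proof}

\section{Proving the Divisibility Theorems}

\subsection{The prime $2$}

\begin{proof}[Proof of Theorem \ref{two}]
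Suppose that $\theta_r(f)=1$. If $k$ is odd, then $(r,k)=(4,1)$ by Theorem \ref{divided}(ii). So let $k$ be even. Then $I(b)$ is odd, by Proposition \ref{first}. Since $P$ is even, Proposition \ref{second} forces
\[
\alpha(rk+8)=\alpha(J)\leq2 .
\]

Suppose that $8\mid r$. Then $t/2$ and $J-1$ are even and positive. In particular $\alpha(J)\geq2$. Also
\[
a^{t/2}\sum_iu_i^{J-1}\equiv\Psi\Bigl(a^{t/4}\sum_iu_i^{(J-1)/2}\Bigr)\pmod{4aR},
\]
so $4$ divides $P$ by \eqref{scale}. Proposition \ref{second} now shows that $I(b)$ is even, a contradiction. Hence $r\equiv4\pmod8$.

If $4\mid k$, then $J-1$ is even and positive. The inequality $\alpha(J)\leq2$ then says that $J-1=rk/8$ is a power of $2$. So $r=4$ and $k$ is a power of $2$, which is case (i). If $k\equiv2\pmod4$, then $M$ is non-orientable by Lemma \ref{integral}(iii), which is case (ii).
\end{proof}

\subsection{Odd primes}

\begin{proof}[Proof of Theorem \ref{odd}]
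Again put $k=2\kappa$ and $N=rk/2$. We now work on $M$ itself, where $e=x_1\cdots x_\kappa$. Put
\[
v_i=2\sinh(x_i/2),\qquad V=v_1\cdots v_\kappa .
\]
Let $\Lambda$ be the ring of polynomials over $\Z_{(p)}$ in the $v_i$ which are invariant under permutations and even numbers of sign changes. It is generated by $V$ and the symmetric functions of the $v_i^2=u_i$. For a power series $F$ with the same invariance which is divisible by $\prod x_i$, define
\[
I(F)=\Bigl(F\big/\prod x_i\Bigr)[M].
\]
If $\Psi$ is now the substitution $x_i\mapsto px_i$, then $I(\Psi F)=p^NI(F)$. By \eqref{herbert}, $I(V^r)=\pm r\,\#_r(f)$.

We claim that $I(V\Lambda)\subseteq\Z_{(p)}$. The product $\prod2\sinh x_i$ is the Chern character of the bundle associated to a virtual representation of $SO(k)$. Therefore
\[
V=2^{-\kappa}\prod_i(1+u_i/4)^{-1/2}\prod_i2\sinh x_i
\]
is the Chern character of an element of $K(M)[\frac12]$. So each $g\in\Lambda$ is the Chern character of an element of $K(M)\otimes\Z_{(p)}$. Moreover $I(Vg)=(g\,\hat A(M))[M]$. Twisted $\hat A$-genera of oriented manifolds lie in $\Z[\frac12]$ \cite{BH}, and the claim follows.

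We have $\Psi v_i=v_i^p+p\,\vartheta(v_i)$ for an odd polynomial $\vartheta$ with integer coefficients. Let $\sigma=\mathrm{ord}_p(r)\geq1$. For $j\geq2$ the valuation of $\binom{r/p}{j}p^j$ is at least $\sigma+1$. Hence
\[
\Psi(V^{r/p})\equiv V^r+r\,b\pmod{p^{\sigma+1}V\Lambda},
\]
where now
\[
b=\sum_i\vartheta(v_i)c_i^p,\qquad c_i=V^{r/p}/v_i .
\]
Since $N\geq\sigma+1$, applying $I$ gives $\#_r(f)\equiv\pm I(b)\pmod p$.

Let $\rho(v)=2\sinh\bigl(p^{-1}\operatorname{arsinh}(v/2)\bigr)$, so that $\Psi(\rho(v_i))=v_i$. This is an odd series. For $j=2l+1$ its coefficient of $v^j$ is
\[
\frac{p^{-1}(p^{-2}-1)(p^{-2}-9)\cdots(p^{-2}-(2l-1)^2)}{4^l\,j!},
\]
which has valuation $-(pj-\alpha_p(j))/(p-1)$. Write $\vartheta(\rho(v))=\sum_{j\text{ odd}}\vartheta_jv^j$. Since $\alpha_p$ is subadditive,
\[
\mathrm{ord}_p(\vartheta_j)\geq-\frac{pj-\alpha_p(j)}{p-1}.
\]
Now $b\equiv\sum_i\vartheta(v_i)\Psi(c_i)\pmod{pV\Lambda}$, and so
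\[
I(b)\equiv\sum_{j\text{ odd}}p^N\vartheta_j\,I\Bigl(\sum_iv_i^jc_i\Bigr)\pmod p .
\]
The values of $I$ on the right lie in $\Z_{(p)}$. They vanish when $j$ exceeds
\[
J=\frac{(p-1)N}p+1=\frac{(p-1)rk}{2p}+1 ,
\]
which is odd. Also
\[
\mathrm{ord}_p(p^N\vartheta_j)\geq\frac{p(J-j)+\alpha_p(j)-p}{p-1}.
\]
This is positive for $j<J$. It is positive for $j=J$ if $\alpha_p(J)>p$, which proves the theorem in that case.

Finally, suppose that $p^2\mid r$. Then $J-1$ is a positive multiple of both $p$ and $p-1$. So $\alpha_p(J)=1+\alpha_p(J-1)\geq p$, and $p^N\vartheta_J\in\Z_{(p)}$. The number $(J-1)/p$ is even, and
\[
\sum_iv_i^Jc_i=V^{r/p}\sum_iv_i^{J-1}\equiv\Psi\Bigl(V^{r/p^2}\sum_iv_i^{(J-1)/p}\Bigr)\pmod{pV\Lambda}.
\]
So the value of $I$ on this polynomial is divisible by $p$. Hence $p$ divides $I(b)$, and therefore $\#_r(f)$.
\end{proof}

\noindent{\bf Examples}

{\bf (i)} For $r=2,3,7$ an odd number of $r$-fold points occurs in every codimension. For $r=2$ take Whitney's immersion $S^k\imm\R^{2k}$. For $r=3,7$ perturb the $k$-fold product of an immersion $\R P^{r-1}\imm\R^r$, and apply \eqref{herbert}. Theorem \ref{two} shows that for $r=8$ this happens in no codimension.

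{\bf (ii)} An orientable manifold $M^{3k}\imm\R^{4k}$ has an even number of quadruple points unless $k$ is a power of $2$. The conclusion also holds for non-orientable $M$ when $k$ is not a power of $2$ and $k\not\equiv2\pmod4$.

{\bf (iii)} No oriented immersion $M^{(r-1)k}\imm\R^{rk}$ of even codimension has exactly one $r$-fold point if $r\neq4$ is divisible by the square of a prime.

\subsection{Homotopy of Thom spaces}

Let $\iota\in H_k(QMO(k);\Z_2)$ be the bottom class. In the usual monomial basis, the coefficient of $\iota^r$ in the Hurewicz image of $\hat f$ is $\theta_r(f)$. Every element of $\pi_{rk}QMO(k)$ is represented by a self-transverse immersion, so Theorem \ref{two} has the following consequence.

\begin{cor}
If $8\mid r$, then for every $k\geq1$ no spherical class in $H_{rk}(QMO(k);\Z_2)$ involves $\iota^r$. The same holds for $r\equiv4\pmod8$, unless $(r,k)=(4,1)$, or $k$ is even and $\alpha(rk+8)\leq2$.
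\end{cor}

When $r$ is a power of $2$, the class $\iota^r$ is primitive and is annihilated by the Steenrod algebra. The corollary therefore does not follow from these two standard restrictions on spherical classes.

\begin{thebibliography}{99}
\bibitem{AE} M. A. Asadi-Golmankhaneh and P. J. Eccles, Double point self-intersection surfaces of immersions, \emph{Geom. Topol.} 4 (2000), 149--170.
\bibitem{AH} M. F. Atiyah and F. Hirzebruch, Riemann--Roch theorems for differentiable manifolds, \emph{Bull. Amer. Math. Soc.} 65 (1959), 276--281.
\bibitem{Ba} T. F. Banchoff, Triple points and surgery of immersed surfaces, \emph{Proc. Amer. Math. Soc.} 46 (1974), 407--413.
\bibitem{BH} A. Borel and F. Hirzebruch, Characteristic classes and homogeneous spaces II, \emph{Amer. J. Math.} 81 (1959), 315--382.
\bibitem{E1} P. J. Eccles, Multiple points of codimension one immersions of oriented manifolds, \emph{Math. Proc. Cambridge Philos. Soc.} 87 (1980), 213--220.
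\bibitem{E2} P. J. Eccles, Codimension one immersions and the Kervaire invariant one problem, \emph{Math. Proc. Cambridge Philos. Soc.} 90 (1981), 483--493.
\bibitem{EG} P. J. Eccles and M. Grant, Bordism groups of immersions and classes represented by self-intersections, \emph{Algebr. Geom. Topol.} 7 (2007), 1081--1097.
\bibitem{EM} P. J. Eccles and W. P. R. Mitchell, Triple points of immersed orientable $2n$-manifolds in $3n$-space, \emph{J. London Math. Soc.} 39 (1989), 335--346.
\bibitem{Fr} M. H. Freedman, Quadruple points of 3-manifolds in $S^4$, \emph{Comment. Math. Helv.} 53 (1978), 385--394.
\bibitem{He} R. J. Herbert, Multiple points of immersed manifolds, \emph{Mem. Amer. Math. Soc.} 34 (1981), no. 250.
\bibitem{KS} U. Koschorke and B. Sanderson, Self-intersections and higher Hopf invariants, \emph{Topology} 17 (1978), 283--290.
\bibitem{La} J. Lannes, Sur les immersions de Boy, in \emph{Algebraic Topology, Aarhus 1982}, Lecture Notes in Math. 1051, Springer, 1984, 263--270.
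\bibitem{Ma} M. Mahowald, On the normal bundle of a manifold, \emph{Pacific J. Math.} 14 (1964), 1335--1341.
\bibitem{OA} OpenAI, The stable Hurewicz image of the sphere at two, preprint (2026), \texttt{github.com/openai/math}.
\bibitem{Qu} D. Quillen, The Adams conjecture, \emph{Topology} 10 (1971), 67--80.
\bibitem{RT} E. Rees and E. Thomas, On the divisibility of certain Chern numbers, \emph{Quart. J. Math. Oxford} 28 (1977), 389--401.
\bibitem{Sn} V. P. Snaith, A stable decomposition of $\Omega^nS^nX$, \emph{J. London Math. Soc.} 7 (1974), 577--583.
\bibitem{St} R. E. Stong, Normal characteristic numbers, \emph{Proc. Amer. Math. Soc.} 130 (2002), 1507--1513.
\bibitem{Sz} A. Sz\H{u}cs, On the multiple points of immersions in Euclidean spaces, \emph{Proc. Amer. Math. Soc.} 126 (1998), 1873--1882.
\bibitem{Wh} H. Whitney, The self-intersections of a smooth $n$-manifold in $2n$-space, \emph{Ann. of Math.} 45 (1944), 220--246.
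\bibitem{Wo} R. M. W. Wood, Steenrod squares of polynomials and the Peterson conjecture, \emph{Math. Proc. Cambridge Philos. Soc.} 105 (1989), 307--309.
\end{thebibliography}

\end{document}
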